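# Power-law relaxation to equipartition in spring-chain systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar chains of masses joined by springs of stiffness $k$ are studied analytically. Simulations have suggested that bond vibration stays frozen for a time $\exp(c\sqrt k)$, as in the Boltzmann–Jeans theory. We prove that no such bound holds for all orbits. The free four-bead chain has orbits that start with vibrational energy at most $\delta$ and reach equipartition in a time of order $k^{1/4}\delta^{-1/2}$, for $\delta$ as small as $k^{-1/9}$. Both exponents are optimal among mirror-symmetric motions. For every chain of seven or more beads, an open set of external potentials allows two thirds of the energy to pass into vibration on the same timescale. In the opposite direction, every chain started without vibration keeps its vibrational energy of order $1/k$ for a time of order $\sqrt k$.

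## I. Introduction

A rigid bond is a common substitute for a stiff spring in models of polymers and proteins. The substitution is legitimate only while little energy has entered the vibration of the bond. Once the vibrations are thermalized, the two systems distribute their kinetic energy differently.

Konishi and Yanagita [1] studied this process numerically in a planar spring chain. The end particles were initially more energetic than the others, as in a rigid chain, and equipartition followed later. They fitted the relaxation time by $\exp(c\sqrt k)$ and explained the fit by the Boltzmann–Jeans theory. The same picture has since been used for chains in a solvent [2].

The rigorous form of that theory is due to Benettin, Galgani and Giorgilli [3]. It bounds the energy exchange along all orbits when the fast frequencies are constant. Non-resonance assumptions were removed in Refs. [4, 5], and a single variable frequency is treated in Ref. [6]. A chain, however, has several frequencies that depend on its shape. For such systems the limit $k\to\infty$ is understood on bounded time intervals [7]. There is also an exponentially accurate slow manifold, and orbits starting on it are known to stay close for a time of order $\sqrt k$ [8].

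Our aim is to decide whether the exponential bound extends to the chain. It does not. As the chain bends, it crosses resonances $\omega_a+\omega_b=\omega_c$, and each crossing changes the vibrational actions by an amount of order $k^{-1/4}$. We construct exact orbits on which these changes accumulate.

Jumps at resonances were found by Chirikov [9], and the sensitivity of each resonant phase to the preceding jump is described in Ref. [10]. Dolgopyat [11] obtained a Markov limit for repeated crossings with random initial phases, in systems with periodic fast motion. Here we select the phases instead, in the spirit of the anti-integrable limit [12] and of the shadowing of slow drift in systems with chaotic fast motion [13].

Section II defines the model, and Sec. III develops the method. Section IV states and proves three theorems. Section V discusses their scope.

## II. Model

We use the model of Ref. [1], with $N$ unit masses at $r_i\in\mathbb R^2$ and $n=N-1$ springs:

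$$L=\tfrac12|\dot r|^2-kW-U(r),\qquad W=\tfrac12\sum_{i=1}^n\xi_i^2,\qquad \xi_i=|r_{i+1}-r_i|-1. \tag{1}$$

The external potential $U$ is independent of $k$. We write $\varepsilon=k^{-1/2}$ and always take $k$ large.

Let $B=\partial\xi/\partial r$, which has full rank, and $G=BB^T$. The matrix $G$ is tridiagonal, with $G_{ii}=2$ and $G_{i,i+1}=-\cos\chi_i$, where $\chi_i$ is the angle from bond $i$ to bond $i+1$. Its eigenvalues $\omega_a^2$ are symmetric about 2 and lie in a compact subset of $(0,4)$. The vibration frequencies are $\sqrt k\,\omega_a$.

The vibrational energy is the elastic energy plus the kinetic energy of the velocity component normal to the constraints:

$$E_{\rm vib}=kW+\tfrac12\dot\xi^TG^{-1}\dot\xi .$$

Let $\overline{K_i}(t)$ be the kinetic energy of bead $i$ averaged over $[0,t]$. As in Ref. [1], the distance from equipartition is

$$\Delta(t)=\frac1N\sum_i\Big(\overline{K_i}(t)-\frac1N\sum_l\overline{K_l}(t)\Big)^2 .$$

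For a bound $\delta$ on the initial vibrational energy, put

$$T=k^{1/4}\delta^{-1/2}.$$

Constants $C$ and symbols $O(\cdot)$ may depend on $N$ and $U$. They never depend on $k$, $\delta$ or the number of resonances crossed.

## III. Method of Analysis

This section also applies to the restriction of Eq. (1) to an invariant linear subspace. In that case $n$ counts the vibrational modes in the subspace.

### A. Normal coordinates

Parametrize $\mathcal M=\{W=0\}$ by $X(Q)$. Choose a matrix $\nu(Q)$ of normal vectors with

$$\nu^T\nu=\Omega^{-1},\qquad \nu^T(\nabla^2W)\nu=\Omega .$$

The choice $\nu=B^TG^{-3/4}$, $\Omega=G^{1/2}$ is always smooth. Where smooth eigenvectors of $\nabla^2W$ exist, we may instead take them with lengths $\omega_a^{-1/2}$, so that $\Omega={\rm diag}(\omega_a)$.

Set $r=X+\varepsilon\nu y$. The momenta conjugate to $\varepsilon y$ and $Q$ are $\eta=\nu^T\dot r$ and $P_i=\dot r\cdot(\partial_iX+\varepsilon\,\partial_i\nu\,y)$. With $\zeta=(\eta+iy)/\sqrt2$, expansion in $\varepsilon$ gives

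$$H=H_0(Q,P)+\bar\zeta^T\Omega\zeta+\varepsilon H_1+O(\varepsilon^2),\qquad \dot\zeta=\frac i\varepsilon\frac{\partial H}{\partial\bar\zeta}, \tag{2}$$

$$H_1=W_3(\nu y)-\eta^T\Omega\nu^T\dot\nu\,y+(\text{terms linear in }y). \tag{3}$$

Here $H_0$ is the Hamiltonian of the rigid chain, $\dot\nu$ is the derivative along its flow, and $W_3$ is the cubic Taylor term of $W$. The remainder is smooth. Moreover $E_{\rm vib}=(1+O(\varepsilon))\,\bar\zeta^T\Omega\zeta$.

For the rest of this section, $\Omega$ is diagonal and $H=1$. Write $\zeta_a=\sqrt{I_a}\,e^{i\phi_a}$ and $J=\sum_aI_a$.

We work near a closed curve in $\mathcal M$, with $Q=(\theta,q)$ and an increasing angle $\theta$. We use $\theta$ as time and denote $d/d\theta$ by a prime. Let $p$ be conjugate to $q$, and $x=(q,p)$. Solving $H=1$ for the momentum of $\theta$ gives the reduced Hamiltonian

$$-P_\theta=\mathcal H(\theta,x,I)+\varepsilon F+O(\varepsilon^2),\qquad \partial_I\mathcal H=\lambda\omega,\qquad F=\lambda H_1. \tag{4}$$

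Here $\lambda$ is the leading term of $dt/d\theta$.

The *averaged system* has Hamiltonian $\mathcal H$ and conjugate pairs $(q,p)$ and $(\varphi,I)$, where $\varphi=\varepsilon\phi$. Its Lagrangian form is Jacobi's principle:

$$\mathcal L=v\,|X'|,\qquad v=\sqrt{2(1-U-I\cdot\omega)},\qquad \lambda=|X'|/v,\qquad \varphi'=-\partial_I\mathcal L . \tag{5}$$

By Eq. (3), $F$ is a finite sum of harmonics $F_m\propto e^{im\cdot\phi}$ with $|m|_1\le3$. Each $F_m$ is smooth in $\zeta$.

### B. Passage through one resonance

We assume the following in the domain considered.

**(A)** For $0<|m|_1\le3$, the functions $m\cdot\omega$ vanish only on surfaces $\theta=\theta_j$, finitely many per turn. The zeros are simple, and each surface belongs to exactly one pair $\pm m_j$.

The midpoints between successive $\theta_j$ divide the $\theta$ axis into *cells*. At $\theta_j$ define

$$b=\lambda\,\partial_\theta(m_j\cdot\omega),\qquad A_j=2|F_{m_j}|\sqrt{2\pi/|b|},\qquad \psi=\arg F_{m_j}+\tfrac\pi4\,{\rm sgn}\,b .$$

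The next lemma is the classical jump formula [9, 10], with the uniform errors that we need.

**Lemma 1.** *Take data $(x,I,\varphi)$ at $\theta_j$ whose averaged solution stays, over the cell, in a fixed compact part of the domain. Put $I^\pm=I\pm\frac12\sqrt\varepsilon A_j\sin\psi\,m_j$. In the cell, with $\pm={\rm sgn}(\theta-\theta_j)$,*

$$I(\theta)=I^\pm+R\,m_j+O(\varepsilon|\log\varepsilon|),\qquad |R|\le C|F_{m_j}(\theta)|\min\Big(\sqrt\varepsilon,\frac{\varepsilon}{|\theta-\theta_j|}\Big). \tag{6}$$

*Suppose also that all $I_a\ge\varepsilon^{2/9}/C$. Then, at the ends of the cell, the solution differs by $O(\varepsilon^{8/9})$ from the averaged solution with data $(x,I^\pm,\varphi)$.*

*Proof.* Along a solution, $x'$ and $I'$ are bounded, and

$$I'=-i\sum_m mF_m+O(\varepsilon),\qquad F_m'=\frac i\varepsilon\lambda\,(m\cdot\omega)F_m+O(1).$$

For $m\ne0,\pm m_j$, solve the second equation for $F_m$ and integrate by parts. The integral of $F_m$ over any part of the cell is $O(\varepsilon)$.

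For $m=m_j$, put $h=\theta-\theta_j$ and $\Psi=\int_{\theta_j}^\theta\lambda\,m\cdot\omega\,d\theta$. By (A),

$$\Psi'=h\beta_1(h),\qquad \Psi=\tfrac12h^2\beta_2(h),\qquad \beta_2(h)=2\int_0^1u\,\beta_1(uh)\,du .$$

Both $\beta_i$ stay away from zero, have bounded derivatives, and equal $b$ at $h=0$. The substitution $s=h\sqrt{\beta_2/b}$ gives $\Psi=bs^2/2$ and $dh/ds=\sqrt{b\beta_2}/|\beta_1|$. Hence $\Gamma(s)=F_me^{-i\Psi/\varepsilon}\,dh/ds$ has a bounded derivative.

Let $\mathcal E(s)=\int_s^\infty e^{ibu^2/2\varepsilon}du$. For $h>0$,

$$\int_{\theta_j}^\theta F_m\,d\theta=\Gamma(0)\mathcal E(0)-\Gamma(s)\mathcal E(s)+\int_0^s\frac{d\Gamma}{du}\,\mathcal E(u)\,du .$$

We have $\mathcal E(0)=\sqrt{\pi\varepsilon/(2|b|)}\,e^{i\pi\,{\rm sgn}(b)/4}$ and $|\mathcal E(s)|\le C\min(\sqrt\varepsilon,\varepsilon/s)$. The pair $\pm m$ contributes $2m\,{\rm Im}F_m$ to $I'$, so Eq. (6) follows. The case $h<0$ is symmetric.

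By Eq. (6), $\int|I(\theta)-I^\pm|\,d\theta=O(\varepsilon|\log\varepsilon|)$. Gronwall's inequality gives the same error for $x$, which also shows that the solution stays in the domain. The equation for $\varphi$ has the additional error $O(\varepsilon/\min_a\sqrt{I_a})=O(\varepsilon^{8/9})$. ∎

The proof also shows that, for any function of the same form as $F$, each nonzero harmonic integrates to $O(\sqrt\varepsilon)$ over a cell.

### C. Passage through many resonances

Let $I_J=(J/n)(1,\dots,1)$. Suppose that the averaged system with $I=I_J$ has a smooth family of $2\pi$-periodic solutions $x_J$, for $0\le J\le J_{\max}$. We assume (A) near these solutions, together with two further conditions.

**(B)** Each crossing is *active* or *inactive*. At an active crossing, $|F_{m_j}|\ge J^{3/2}/C$ and $\arg F_{m_j}-m_j\cdot\phi$ is constant, for $(x,I)$ within $J/C$ of $(x_J,I_J)$. At an inactive crossing, $F_{m_j}$ vanishes identically there. The active $m_j$ span $\mathbb R^n$.

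**(C)** Along $x_J$, the Hessian of $\mathcal L$ in $(q,q')$ is positive definite; this is void if there is no $q$. On every arc $[\theta_j,\theta_{j+1}]$, the functions $\omega_1,\dots,\omega_n$ are linearly independent.

**Lemma 2.** *There is $\kappa>0$ with the following property. Let $J_j\in[\varepsilon^{2/9}/4,\,J_{\max}]$, $j\ge1$, satisfy*

$$|J_{j+1}-J_j|\le\kappa w_j,\qquad w_j=\sqrt\varepsilon\,J_j^{3/2}.$$

*Then one exact solution satisfies $|I-I_{J_j}|+|x-x_{J_j}|\le C\sqrt\varepsilon$ on $[\theta_j,\theta_{j+1}]$ for all $j\ge1$.*

*Proof.* We first treat $1\le j\le j_*$, with $j_*$ exceeding the number of crossings per turn.

*Matching equations.* Write states as $(\mathsf q,\mathsf p)$, with $\mathsf q=(q,\varphi)$ and $\mathsf p=(p,I)$, and regard $\varphi$ as real valued. On arc $j$, take as reference the averaged solution $(x_{J_j},I_{J_j})$, with $\varphi$ continuous from arc to arc. Let $z_j$ be its initial state. It ends at $z_{j+1}+O(\kappa w_j)$.

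At an active crossing, let $V_j$ be the space of displacements $(\delta q,\delta\varphi)$ with $m_j\cdot\delta\varphi=0$. At an inactive crossing, let $V_j$ contain all displacements. The unknowns are

$$Y_j=(\mathsf q_j,\mathsf p_j,\mu_j),\qquad \mathsf q_j\in V_j,\quad\mu_j\in V_j^\perp,\quad |Y_j|\le\kappa_1w_j. \tag{7}$$

Start an exact solution at $\theta_j$ from $z_j+(\mathsf q_j,\mathsf p_j)$. At an active crossing, first shift $\phi$ along $m_j$ so that

$$\sqrt\varepsilon A_j\sin\psi\,(0,m_j)=\mu_j .$$

By (B), this is possible if $\kappa_1$ is a small constant, which we now fix. Before the shift, $\psi$ does not depend on $Y_j$. We can therefore use one branch of the arcsine, and the shift is bounded and continuous in $Y_j$. It changes $\varphi$ by $O(\varepsilon)$.

Let $\Lambda_j$ be the linearized averaged flow over arc $j$. By Lemma 1, the solutions started at $\theta_j$ and $\theta_{j+1}$ agree at the midpoint exactly when

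$$(\mathsf q_{j+1},\mathsf p_{j+1}-\tfrac12\mu_{j+1})-\Lambda_j(\mathsf q_j,\mathsf p_j+\tfrac12\mu_j)=\mathcal R_j(Y), \tag{8}$$

where $\mathcal R_j$ is continuous and

$$|\mathcal R_j|\le C(\kappa w_j+w_j^2+\varepsilon^{8/9}).$$

Since $w_j\ge\varepsilon^{5/6}/8$, this is at most $2C\kappa w_j$ for small $\varepsilon$.

*A generating function.* The quadratic part of $\int\mathcal L\,d\theta$ on arc $j$ is

$$\mathcal Q(\delta q)+\ell(\delta q)\cdot\delta I-\tfrac12\delta I^TM_j\,\delta I,\qquad M_j=\int\lambda v^{-2}\omega\omega^Td\theta ,$$

where $\ell$ is linear. By (C), $M_j$ is positive definite and $\mathcal Q$ is coercive in $H^1$. Write $\mathsf q_j=(q_j,\varphi_j)$ and define

$$S_j(\mathsf q_j,\mathsf q_{j+1})=\min_{\delta q}\big[\mathcal Q(\delta q)+\tfrac12d^TM_j^{-1}d\big],\qquad d=\varphi_{j+1}-\varphi_j+\ell(\delta q).$$

The minimum is over paths from $q_j$ to $q_{j+1}$. The minimizer solves the linearization of Eq. (5) with $\delta I=M_j^{-1}d$. Thus $S_j$ generates $\Lambda_j$: the initial and final momenta are $-\partial_1S_j$ and $\partial_2S_j$. Coercivity gives

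$$S_j\ge\big(|q_j|^2+|q_{j+1}|^2+|\varphi_{j+1}-\varphi_j|^2\big)/C. \tag{9}$$

*The linear problem.* Regard $\mathcal R$ in Eq. (8) as given, and set $\mathsf q_j=\mu_j=0$ for $j=1,j_*$. Equation (8) is equivalent to

$$\mathsf p_j+\tfrac12\mu_j=-\partial_1S_j+\mathcal R_j^{(1)},\qquad \mathsf p_{j+1}-\tfrac12\mu_{j+1}=\partial_2S_j+\mathcal R_j^{(2)}, \tag{10}$$

where $\mathcal R_j^{(1,2)}$ are bounded linear functions of $\mathcal R_j$. Eliminate $\mathsf p_j$ and project onto $V_j$, which removes $\mu_j$. This leaves a block tridiagonal system for the $\mathsf q_j$. Its matrix $\mathsf K$ is the Hessian of $\sum_jS_j$ on $\prod_jV_j$. Once this system is solved, Eq. (10) determines $\mathsf p_j$ and $\mu_j\in V_j^\perp$.

Choose a full turn of crossings containing $j$. For each active $i$ in it, $m_i\cdot\varphi_j=m_i\cdot(\varphi_j-\varphi_i)$. These $m_i$ span $\mathbb R^n$, so $|\varphi_j|^2\le C\sum|\varphi_{i+1}-\varphi_i|^2$, with the sum over that turn. Together with Eq. (9), this gives $C^{-1}\le\mathsf K\le C$, uniformly in $j_*$.

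In the series $\mathsf K^{-1}=C^{-1}\sum_l(1-\mathsf K/C)^l$, term $l$ has bandwidth $l$ and exponentially small norm. The blocks of $\mathsf K^{-1}$ therefore decay exponentially away from the diagonal (cf. Ref. [14]). Since $w_{j+1}/w_j=1+O(\sqrt\varepsilon)$, the solution obeys

$$\sup_j|Y_j|/w_j\le C\sup_j|\mathcal R_j|/w_j .$$

*The fixed point.* Map $Y$ to the solution of the linear problem with right-hand side $\mathcal R(Y)$. For small $\kappa$, this continuous map sends the compact convex set (7) into itself. By Brouwer's theorem it has a fixed point, at which all the pieces join into one exact solution. Lemma 1 gives the stated bound.

Finally, let $j_*\to\infty$ and take a convergent subsequence of initial states, with phases reduced modulo $2\pi$. ∎

Choose $J_1=\delta/4$ and $J_{j+1}=\min(J_j+\kappa w_j,\,J_{\rm f})$. Until $J_{\rm f}$ is reached, $J_j^{-1/2}$ decreases by about $\kappa\sqrt\varepsilon/2$ per step. Each step takes a bounded time, and $\omega_a<2$. This proves the following.

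**Corollary.** *For $k^{-1/9}\le\delta\le J_{\rm f}\le J_{\max}$, there is a motion of energy 1 with $E_{\rm vib}(0)<\delta$ and $I=I_{J_{\rm f}}+O(\sqrt\varepsilon)$ for all $t\ge CT$.*

## IV. Result

### A. The free four-bead chain

Call a motion *symmetric* if the center of mass rests at the origin and $r_{5-i}$ is the mirror image of $r_i$ in the vertical axis.

**Theorem 1.** *Let $N=4$ and $U=0$. There are positive constants $C,\delta_0,\Delta_*$ such that the following holds for large $k$ and $k^{-1/9}\le\delta\le\delta_0$. Consider the symmetric motions of energy 1 with $E_{\rm vib}(0)\le\delta$.*

*(a) All of them satisfy $E_{\rm vib}(t)\le C\delta$ for $0\le t\le T/C$, and $\Delta(t)\ge\Delta_*$ for $C\le t\le T/C$.*

*(b) One of them has $E_{\rm vib}(t)\ge0.9$ for all $t\ge CT$, and $\Delta(t)=0$ at some $t\in[T/C,CT]$.*

*(c) One of them has $\Delta(t)\le C(T^2/t^2+k^{-1/2})$ for all $t>0$.*

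Thus, for any threshold $\Delta_0<\Delta_*$, the shortest relaxation time in this class, counted after the first few turns, is of exact order $k^{1/4}\delta^{-1/2}$. The orbit in (c) also remains near equipartition forever.

*Proof.* Write $r_3=\frac12(Z_3-Z_1,-Z_2)$ and $r_4=\frac12(Z_3+Z_1,Z_2)$. After a reflection we may assume $Z_3>Z_1$. The kinetic energy is $\frac12|\dot Z|^2$, and

$$W=\tfrac12(Z_3-Z_1-1)^2+\Big(\sqrt{Z_1^2+Z_2^2}-1\Big)^2 .$$

The manifold $\mathcal M$ is the ellipse $X=(\cos\theta,\sin\theta,1+\cos\theta)$, with $|X'|=g=\sqrt{1+\sin^2\theta}$. There is no variable $q$. The frequencies and unit normal modes are

$$\omega_\pm^2=2\pm\sqrt2\cos\theta,\qquad e_\pm=\frac{(1-\omega_\pm^2,\ \mp\sqrt2\sin\theta,\ 1)}{\sqrt2\,\omega_\pm}.$$

Note that $\omega_+\omega_-=\sqrt2g$ and $2.6<\omega_++\omega_-\le2\sqrt2$, with equality at $\theta=\pm\pi/2$.

*Resonances.* The ratio $\omega_+/\omega_-$ ranges between $\sqrt2-1$ and $\sqrt2+1$, and has nonzero derivative where $\sin\theta\ne0$. Hence (A) holds, with six crossings per turn:

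- $m=(-1,2)$ at $\cos\theta=3\sqrt2/5$;
- $m=(1,-1)$ at $\cos\theta=0$;
- $m=(2,-1)$ at $\cos\theta=-3\sqrt2/5$.

A displacement $s_+e_++s_-e_-$ changes the outer bond vector by $\rho$ along itself and by $\tau$ across itself, where

$$\rho=\frac{\omega_-s_--\omega_+s_+}2,\qquad \tau=\frac{\sin\theta}{\sqrt2}\Big(\frac{s_+}{\omega_+}+\frac{s_-}{\omega_-}\Big).$$

The length of the middle bond is linear in $Z$, so $W_3=\rho\tau^2$. The coefficient of $s_\pm s_\mp^2$ is

$$\pm\frac{\sin^2\theta}4\,\frac{2\omega_\mp^2-\omega_\pm^2}{\omega_\pm\omega_\mp^2},$$

which is nonzero at $\omega_\pm=2\omega_\mp$.

At $\omega_+=\omega_-$, the resonant part of $F$ comes from the second term of Eq. (3). It equals

$$-2(e_-\cdot e_+')\sqrt{I_+I_-}\,\sin(\phi_+-\phi_-),\qquad e_-\cdot e_+'=-\frac{\sin\theta}{2g}\ne0 .$$

All six crossings are therefore active, and (B) holds. Condition (C) holds because $\omega_+/\omega_-$ is constant on no interval. The Corollary applies for any $J_{\max}<1/\sqrt2$, since $v$ is then bounded away from zero.

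*The kinetic energy profile.* By symmetry, $\Delta=\frac14(\overline{K_4}-\overline{K_3})^2$. We also have

$$K_4-K_3=\tfrac12\dot Z_1\dot Z_3,\qquad \dot Z=vX'/g+\sum_\pm\sqrt{\omega_\pm}\,\eta_\pm e_\pm+O(\varepsilon).$$

By the remark after Lemma 1, the time integral of $K_4-K_3$ over one turn is $\mathcal N(I)+O(\sqrt\varepsilon)$, where

$$\mathcal N(I)=\int_0^{2\pi}\Big[\frac{v\sin^2\theta}{2g}-\frac g{4v}\sum_\pm I_\pm\big(\omega_\pm-\omega_\pm^{-1}\big)\Big]d\theta .$$

Clearly $\mathcal N(0)>0$. This is the excess energy of the end particles.

For $I=I_J$, the sum equals $\frac J2(\omega_++\omega_-)\big(1-1/(\sqrt2g)\big)$, which is at least a positive multiple of $J$. As $J\uparrow1/\sqrt2$, the function $v^2$ acquires a double zero at $\theta=\pi/2$, so $\mathcal N\to-\infty$. We can therefore choose $J_b\in(0.7,1/\sqrt2)$ with $\mathcal N(I_{J_b})<0$, and $J_c\in(0,J_b)$ with $\mathcal N(I_{J_c})=0$. Take $\delta_0<J_c$ small.

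*(a)* Initially $J\le2\delta$. While $J\le4\delta$, the angle rotates at a rate bounded above and below, and by reflection we may assume that it increases.

Sum the components of Eq. (6). The vector $(1,-1)$ contributes nothing, and the other resonances have $|F_{m_j}|\le CJ^{3/2}$. In one cell, $J$ therefore changes by at most

$$C\sqrt\varepsilon\,\delta^{3/2}+C\varepsilon|\log\varepsilon|\le C'\sqrt\varepsilon\,\delta^{3/2}.$$

Reaching $4\delta$ takes a time at least $T/C$. Until then, every full turn contributes at least $\mathcal N(0)/2$ to $\int(K_4-K_3)\,dt$. This proves (a).

*(b)* Apply the Corollary with $J_{\rm f}=J_b$. For $t\ge CT$ we have $E_{\rm vib}\ge1.3J_b-O(\sqrt\varepsilon)>0.9$. From then on, each turn contributes a negative amount, bounded away from zero, to $\int(K_4-K_3)\,dt$. This integral is positive on the interval in (a), and it is $O(T)$ at the end of the transfer. It must therefore vanish by a time $C'T$.

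*(c)* Apply the Corollary with $J_{\rm f}=J_c$. The same integral is then $O(T+t\sqrt\varepsilon)$. ∎

### B. Chains of seven or more beads

The next result uses no symmetry. It includes the length $N=8$ simulated in Ref. [1].

**Theorem 2.** *For every $N\ge7$ there is a nonempty $C^2$-open set of smooth potentials $U$ with the following property. For large $k$ and $k^{-1/9}\le\delta\le1/2$, some motion of energy 1 has $E_{\rm vib}(0)\le\delta$ and $E_{\rm vib}(t)\ge2/3$ for all $t\ge CT$.*

*Proof.* We construct a loop in $\mathcal M$ satisfying (A) and (B), and then a potential that guides the chain along it.

*Step 1: the spectrum.* Let $\gamma_i=\cos\chi_i\in(0,1)$. Then $G$ has simple spectrum $\omega_1^2<\dots<\omega_n^2$. For $a\le n/2$ we write

$$\omega_a=2\sin\alpha_a,\qquad\omega_{n+1-a}=2\cos\alpha_a .$$

For odd $n$, the middle frequency is $\sqrt2$.

A Jacobi matrix is determined bi-analytically by its eigenvalues and its weights $W_a$, the squared first components of its unit eigenvectors [15]. Constant diagonal 2 corresponds to spectral data symmetric about 2. Hence the $\alpha_a$ and the independent weights are local coordinates in place of the $\gamma_i$. In particular,

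$$\gamma_1^2=\sum_aW_a(2-\omega_a^2)^2$$

can be varied at fixed spectrum. Also, the $\omega_a$ are linearly independent on every open set.

The only resonances with $|m|_1\le3$ are, up to sign, $m=e_a+e_b-e_c$ with $a\le b<c$, where $e_a$ now denotes a coordinate vector. Each set $\Sigma_m=\{m\cdot\omega=0\}$ is a regular hypersurface. Indeed, $\omega_a^2-2$ is homogeneous of degree one in $\gamma$, so on $\Sigma_m$

$$\sum_i\gamma_i\,\partial_{\gamma_i}(m\cdot\omega)=\omega_c^{-1}-\omega_a^{-1}-\omega_b^{-1}<0 .$$

*Step 2: distinct hypersurfaces share no open piece.* Write

$$\tfrac12m\cdot\omega=R_0+\sum_iR_i\sin(\alpha_i+\beta_i),$$

where one, two or three of the amplitudes $R_i$ with $i\ge1$ are nonzero. Suppose $m'\cdot\omega$ vanishes on an open piece of $\Sigma_m$.

If only $\alpha_i$ occurs in $m\cdot\omega$, the same must hold for $m'\cdot\omega$. The possible resonances are $\omega_{n+1-i}=2\omega_i$, $\sqrt2=2\omega_i$ and $\omega_{n+1-i}=\omega_i+\sqrt2$. They give the distinct values $\omega_i^2=4/5$, $1/2$ and $2-\sqrt3$, so $m'=m$.

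Otherwise, let $\alpha_i$ and $\alpha_l$ occur, and freeze the other variables at generic values. On $\Sigma_m$, the quantity $u_2=\sin(\alpha_l+\beta_l)$ is a nonconstant affine function of $u_1=\sin(\alpha_i+\beta_i)$. This function is not $\pm u_1$. With two variables, either $R_i\ne R_l$ or $R_0\ne0$; with three, the constant term is generic.

The functions $1$, $u_1$, $\sqrt{1-u_1^2}$ and $\sqrt{1-u_2^2}$ of $u_1$ are then linearly independent, because the two roots have different pairs of branch points. Thus $m'\cdot\omega$ contains neither root, and it is a constant multiple of $m\cdot\omega$. Again $m'=m$.

*Step 3: a spanning set of active resonances.* Consider the $n$ vectors

$$2e_1-e_c\quad(3\le c\le n),\qquad e_1+e_2-e_n,\qquad e_1+e_3-e_n. \tag{11}$$

A vector $u$ orthogonal to all of them has $u_c=2u_1$ for $c\ge3$, then $u_2=u_1$, and finally $u_1=0$. So they span $\mathbb R^n$.

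At $\gamma=0$, each has $m\cdot\omega=\sqrt2>0$. At $\gamma=(1,\dots,1)$ we have $\omega_a=2\sin(a\pi/2N)$. There $2\omega_1<\omega_3$ is equivalent to $N>3$, and $\omega_1+\omega_3<\omega_n$ is equivalent to $N>6$. Hence every vector in (11) has $m\cdot\omega<0$ there, and its $\Sigma_m$ is nonempty.

We next examine the resonant coefficient. The normal displacement $B^Tf$ changes bond $i$ by

$$\rho_i=(Gf)_i,\qquad\tau_i=f_{i-1}\sin\chi_{i-1}-f_{i+1}\sin\chi_i$$

along and across the bond, where $f_0=f_{n+1}=0$. We have $W_3=\frac12\sum_i\rho_i\tau_i^2$. Reversing the sign of $\chi_1$ leaves $G$ unchanged, and the part of $W_3$ that is odd under this reversal is

$$-\rho_2f_1f_3\sin\chi_1\sin\chi_2 .$$

Put $d_a=2-\omega_a^2$. The eigenvector of $G$ with $f_1=1$ has $f_2=d_a/\gamma_1$ and $f_3=(d_a^2-\gamma_1^2)/(\gamma_1\gamma_2)$. The odd part of the coefficient coupling modes $a,b,c$ is therefore a nonzero multiple of

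$$\sum_{\rm cyclic}\omega_a^2\,d_a\,(d_b^2+d_c^2-2\gamma_1^2). \tag{12}$$

Let $\sigma=\omega_a^2+\omega_b^2+\omega_c^2$. On $\Sigma_m$ we have $\omega_a^4+\omega_b^4+\omega_c^4=\sigma^2/2$, so the coefficient of $\gamma_1^2$ in (12) is $\sigma(\sigma-4)$.

For each vector in (11), $\sigma\ne4$ somewhere on $\Sigma_m$:

- if $c=n$, then $\sigma>\omega_1^2+\omega_n^2=4$;
- if $c$ is the middle mode, then $\sigma=3$;
- otherwise $\sigma=6\omega_1^2$ varies along $\Sigma_m$.

Varying $\gamma_1$ at fixed spectrum makes (12) nonzero. The full coefficient is then nonzero for at least one sign of $\chi_1$.

*Step 4: the loop.* Choose an embedded loop in $\mathcal M$ with $|\chi_1|<\pi/2$ and $0<\chi_i<\pi/2$ for $i\ge2$. Let it cross each hypersurface of (11) transversally at a point with nonzero coefficient. Let it change the sign of $\chi_1$ only where the other angles are near $\pi/2$. There the $\omega_a^2$ lie close to $[1,3]$, so no resonance occurs.

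Now put the loop in general position. By Steps 1 and 2, it crosses the $\Sigma_m$ transversally and one at a time. By analyticity, at each crossing the coefficient is either nonzero or identically zero on the nearby part of $\Sigma_m$. The $\omega_a$ are linearly independent on each arc.

Take tubular coordinates $(\theta,q)$ in which the loop is $q=0$ and the resonance surfaces are level sets of $\theta$. For $|m|_1=3$, only $W_3$ contributes to $F_m$. Thus (A) and (B) hold near the loop.

*Step 5: the potential.* Let $U=-\frac K2|q|^2$ on $\mathcal M$ near the loop, extended smoothly with compact support. Take $J_{\max}=0.7$. The mean $\bar\omega$ of the $\omega_a$ lies in $[1,\sqrt2]$, so

$$v^2=2+K|q|^2-2J\bar\omega$$

is bounded away from zero.

The Euler–Lagrange equation of Eq. (5) has the form $q''=K\mathsf Mq+\mathsf N$. Here $\mathsf M$ and $\mathsf N$ are smooth functions of $(\theta,q,q',K|q|^2,J)$, with no other dependence on $K$. At $q=q'=0$, the matrix $\mathsf M$ equals $\mathsf M_0=(|X'|/v)\,\mathcal L_{q'q'}^{-1}$, which is symmetric positive definite.

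For periodic solutions of $-q''+K\mathsf M_0q=f$, the maximum principle for $|q|^2$ gives $K\|q\|_\infty\le C\|f\|_\infty$. The equation and interpolation then give

$$\|q\|_*:=K\|q\|_\infty+\sqrt K\,\|q'\|_\infty\le C\|f\|_\infty .$$

On a fixed ball in this norm, the map $q\mapsto K(\mathsf M-\mathsf M_0)q+\mathsf N$ has Lipschitz constant $O(K^{-1/2})$, and its value at $q=0$ is bounded. For large $K$, the contraction principle yields a smooth periodic family $x_J$ with $q=O(K^{-1})$ and $q'=O(K^{-1/2})$.

Along this family, $\mathcal L_{qq}=(K|X'|/v)\mathbb 1+O(1)$, $\mathcal L_{qq'}=O(1)$, and $\mathcal L_{q'q'}\ge1/C$. Hence (C) holds for large $K$, which we now fix.

The second variation is positive, so the family persists under $C^2$-small changes of $U$. Conditions (A)–(C) persist with it. The Corollary with $J_{\rm f}=0.7$ gives $E_{\rm vib}=0.7\,\bar\omega+O(\sqrt\varepsilon)>2/3$ for $t\ge CT$. ∎

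### C. A lower bound for every chain

Assume that $U$ is bounded below, and smooth with bounded derivatives on the component of $\{U<2\}$ containing the motion. This covers $U=0$ and the walls of Ref. [1].

**Theorem 3.** *Let $N\ge2$ and $\delta\ge1/k$. Every motion of energy at most 1 with $E_{\rm vib}(0)\le\delta$ satisfies*

$$E_{\rm vib}(t)\le C\delta\qquad\text{for }0\le t\le\delta^{-1/2}/C .$$

The initial state specified in Ref. [1] has $E_{\rm vib}(0)=0$. Its vibrational energy therefore remains $O(1/k)$ for a time of order $\sqrt k$.

*Proof.* Use the frame with $\Omega=G^{1/2}$, which is smooth through eigenvalue crossings. The energy bounds $P$ and $\zeta$. By Eq. (2), the variables $(Q,P)$ follow the rigid vector field up to $O(|\zeta|^2+\varepsilon)$, and

$$\dot\zeta=\frac i\varepsilon\Omega\zeta+a_0+\varepsilon a_1+iD\zeta+R\bar\zeta+O(|\zeta|^2+\varepsilon^2).$$

The coefficients are functions of $(Q,P)$. The matrix $D$ is Hermitian because $H_1$ is real.

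Put $\zeta=u+\varepsilon b_1+\varepsilon^2b_2$, with

$$i\Omega b_1=-a_0,\qquad i\Omega b_2=\dot b_1-a_1-iDb_1-R\bar b_1,$$

where $\dot b_1$ is taken along the rigid flow. Then

$$\dot u=\frac i\varepsilon\Omega u+iDu+R\bar u+O(|u|^2+\varepsilon^2).$$

The equation $i(\Omega S+S\Omega)=R$ has a unique smooth bounded solution $S$, because only sums of frequencies enter as divisors. Define

$$\tilde J=|u|^2+2\varepsilon\,{\rm Re}(\bar u^TS\bar u)+\varepsilon^2 .$$

The Hermitian terms do not change $|u|^2$, and the correction cancels $2\,{\rm Re}(\bar u^TR\bar u)$. Therefore

$$\Big|\frac{d\tilde J}{dt}\Big|\le C\big(|u|^3+\varepsilon|u|^2+\varepsilon^2|u|\big)\le C'\tilde J^{3/2}.$$

So $\tilde J^{-1/2}$ changes at a bounded rate. Since $\tilde J$ is comparable to $E_{\rm vib}+\varepsilon^2$, the theorem follows. ∎

## V. Summary and Discussion

We have shown that the Boltzmann–Jeans bound, as a statement about all orbits, fails for spring chains. In the free four-bead chain, the fastest symmetric relaxation takes a time of exact order $k^{1/4}\delta^{-1/2}$. For $N\ge7$, transfer on this timescale occurs for an open set of potentials. In both cases the initial vibrational energy may tend to zero as a power of $k$. The rigid transient of Ref. [1] is nevertheless real: by Theorem 3, its duration is at least of order $\sqrt k$ for every $N$.

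The contrast with Refs. [3–5] comes from the dependence of the frequencies on shape. When the frequencies are constant, an exact resonance redistributes vibrational energy without changing its total. In a chain, a three-wave resonance changes the total action, and the subsequent bending does work on the added action.

The results have limits. The fast orbits are specially selected, and we have not determined the relaxation time averaged over initial conditions, which is what Ref. [1] measures. The upper bounds do not reach initially unstretched springs. The potentials of Theorem 2 are constructed for the purpose and are not the walls used in the simulations. No upper bound is claimed for $N=3,5,6$.

The jumps themselves are not special, since Lemma 1 applies to every phase. If chaotic bending made successive phases independent, $J$ would diffuse with variance of order $k^{-1/2}J^3$ per unit time. Starting from $J\sim1/k$, this would give a typical relaxation time of order $k^{3/2}$. We offer this only as a conjecture.

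The data of Ref. [1] give some reason to test it. The exponential fit there predicts about $6\times10^{22}$ at $k=10^4$, whereas the run displayed at that stiffness approaches equipartition on a scale of $10^6$. The runs may differ in other parameters, so this comparison is only suggestive.
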